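\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,times}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Realp}{Re}
\DeclareMathOperator{\Imp}{Im}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Traces and Arithmeticity]
{Bounded Clustering, Growth of Traces, and Arithmeticity of Cusped Real and Complex Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

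\begin{abstract}
Sarnak conjectured that a cofinite Fuchsian group is arithmetic if its traces have bounded clustering, and Schmutz conjectured that linear growth of the set of traces suffices. For groups with cusps these are theorems of Geninska and Leuzinger and of Hao, who asked for analogues in higher dimensions. We prove both statements for all non-uniform lattices in $O(n,1)$, $n\geq4$, and, with quadratic growth in place of linear growth, in $SU(n,1)$, $n\geq2$. A non-arithmetic non-uniform lattice has $\gg T^{1+\delta}$ distinct traces of modulus at most $T$ in the real case, and $\gg T^{5/2}$ in the complex case when $n\geq3$. We also show that the growth of the number of distinct lengths of closed geodesics decides whether a cusped complex hyperbolic surface is arithmetic.
\end{abstract}
\maketitle

\section{Introduction and main results}

The papers \cite{LS}, \cite{Sarnak}, \cite{Schmutz}, \cite{GL}, \cite{Hao1}, \cite{Hao2} examine whether an arithmetic group can be recognized from the sparseness of its set of traces. The question arose in quantum chaos, since the trace of a hyperbolic element of a Fuchsian group determines the length of the corresponding closed geodesic. Those papers concern hyperbolic spaces of dimensions two and three. Here we answer the question, for lattices with cusps, in all the remaining real and complex hyperbolic spaces.

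Some notation is needed. For a group $\Gamma$ of real or complex matrices, put
\begin{equation*}
\Tr(\Gamma):=\{\tr\gamma:\gamma\in\Gamma\},\qquad
N_\Gamma(T):=\#\{\tau\in\Tr(\Gamma):|\tau|\leq T\}.
\end{equation*}
Traces are thus counted without multiplicity. We say that $\Tr(\Gamma)$ has \emph{bounded clustering} if the number of its elements in a disc of radius $1$ is bounded independently of the disc. This forces $N_\Gamma(T)\ll T$ if the traces are real, and $N_\Gamma(T)\ll T^2$ in any case. Luo and Sarnak \cite{LS} showed that arithmetic Fuchsian groups have this property, and two converses were then proposed.

\begin{conjecture}[Sarnak \cite{Sarnak}]\label{conjBC}
A cofinite Fuchsian group whose traces have bounded clustering is arithmetic.
\end{conjecture}

\begin{conjecture}[Schmutz \cite{Schmutz}]\label{conjLG}
A cofinite Fuchsian group with $N_\Gamma(T)\ll T$ is arithmetic.
\end{conjecture}

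Building on \cite{Schmutz}, Geninska and Leuzinger \cite{GL} proved Conjecture \ref{conjBC} for non-uniform lattices, that is, for those with non-compact quotient. Hao \cite{Hao1} extended their theorem to non-uniform lattices in $PSL_2(\C)$. In \cite{Hao2} he proved Conjecture \ref{conjLG} for non-uniform Fuchsian lattices, assuming only that $N_\Gamma(T)=o(T\log\log\log T)$. Bogachev \cite{Bog} has recently proved a companion conjecture of Sarnak, in which the distances between distinct traces are assumed to be bounded below.

Hao \cite[Section 1.2]{Hao2} posed the problem of extending his theorems to Kleinian groups of higher dimension. By the theorems of Margulis, Corlette, and Gromov and Schoen (see \cite{Morris}), the only simple Lie groups that can contain non-arithmetic lattices are, up to local isomorphism, $SO(n,1)$ and $SU(n,1)$. Non-uniform examples exist in every $SO(n,1)$ \cite{GPS}, and in $SU(2,1)$ and $SU(3,1)$ \cite{DM}. We prove the analogues of both conjectures for non-uniform lattices in $O(n,1)$, $n\geq4$, and in $SU(n,1)$, $n\geq2$, the trace being that of the matrix of size $n+1$. Except in $SU(2,1)$, we gain a power of $T$ over the arithmetic case.

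The plan of multiplying a fixed element by parabolic elements, and of proving first rationality and then integrality, is due to Schmutz, Geninska and Leuzinger, and Hao. In $SL_2$ such products give traces that are linear in the parabolic parameter. In our groups they give quadratic polynomials in several variables, and a single polynomial of this kind can take far more values than an arithmetic group has traces. This happens if its coefficients are incommensurable, and also if they are rational with a very small greatest common divisor. We show that a non-arithmetic group produces such a polynomial. In $SU(2,1)$ there are too few variables, and we combine many polynomials whose sets of values are almost disjoint.

\section{Bounds for the Number of Distinct Traces}

In the real case neither discreteness nor finite covolume is needed.

\begin{definition}
A subgroup $\Gamma$ of $O(n,1)$ has a \emph{full cusp} if there is an isotropic line, not fixed by $\Gamma$, such that $\Gamma$ contains a lattice of the group $U\cong\R^{n-1}$ of unipotent elements fixing that line. We call $\Gamma$ \emph{rational}, respectively \emph{integral}, if in some basis of $\R^{n+1}$ a subgroup of finite index consists of rational, respectively integer, matrices.
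\end{definition}

Every non-uniform lattice is finitely generated and has a full cusp. All estimates in this section hold for large $T$ or $L$, with constants depending on the group.

\begin{theorem}\label{real}
Let $n\geq4$, and let $\Gamma$ be a finitely generated subgroup of $O(n,1)$ with a full cusp.
\begin{enumerate}
\item[(i)] If $\Gamma$ is integral, then $\Tr(\Gamma)$ lies in a finite union of cyclic subgroups of $\R$, and $N_\Gamma(T)\asymp T$.
\item[(ii)] If $\Gamma$ is not integral, then $N_\Gamma(T)\gg T^{1+\delta}$ for some $\delta=\delta(\Gamma)>0$.
\item[(iii)] If $\Gamma$ is not rational, then $N_\Gamma(T)\gg T^{3/2}/\log T$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{complex}
Let $n\geq2$, and let $\Gamma$ be a non-uniform lattice in $SU(n,1)$. If $\Gamma$ is arithmetic, then $\Tr(\Gamma)$ lies in a finite union of lattices of $\C$. If $\Gamma$ is not arithmetic, then
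\begin{equation*}
N_\Gamma(T)\gg
\begin{cases}
T^{5/2},& n\geq3,\\
T^2\log\log T,& n=2.
\end{cases}
\end{equation*}
\end{theorem}

The analogues of Conjectures \ref{conjBC} and \ref{conjLG} follow.

\begin{corollary}\label{equiv}
Let $\Gamma$ be a non-uniform lattice in $O(n,1)$, $n\geq4$, or in $SU(n,1)$, $n\geq2$. Put $d=1$ in the first case and $d=2$ in the second. The following are equivalent: $\Gamma$ is arithmetic; $\Tr(\Gamma)$ has bounded clustering; $N_\Gamma(T)\ll T^d$.
\end{corollary}

For complex hyperbolic surfaces we can pass from traces to lengths. The metric is normalized so that the sectional curvatures fill $[-4,-1]$, and closed geodesics need not be primitive.

\begin{theorem}\label{lengths}
Let $M$ be a non-compact complex hyperbolic manifold of finite volume and complex dimension $2$. The number of distinct lengths not exceeding $L$ of closed geodesics on $M$ is $O(e^{2L})$ if $M$ is arithmetic, and is $\gg e^{2L}\log L$ if it is not.
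\end{theorem}

\section{Values of Quadratic Polynomials}

In this section $|\cdot|$ is the maximum norm, $Y\geq2$, and $y^\circ$ is the primitive vector in the direction of a nonzero integer vector $y$. A quadratic form is \emph{integral} if its coefficients are integers.

Let $\psi:\R\to\Q$ be $\Q$-linear. If $P$ is a real polynomial, then $\psi P$ denotes the polynomial obtained by applying $\psi$ to the coefficients. At an integer point, the value of $P$ determines that of $\psi P$. If $Q$ is a positive definite real form, then $\psi$ can be chosen so that $\psi Q$ is positive definite, integral, and primitive. Indeed, send each member of a $\Q$-basis of the span of the coefficients to a nearby rational number, and then rescale.

\begin{lemma}\label{plane}
Let $h\geq3$, let $M$ be a nonsingular integer matrix of size $h$, and let $y\in\Z^h$, $0<|y|\leq2Y$. A hyperplane orthogonal to $My$ contains $O_M(Y^{h-1}/|y^\circ|)$ integer points $w$ with $|w|\leq2Y$.
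\end{lemma}

\begin{proof}
If the points do not affinely span the hyperplane, there are $O(Y^{h-2})$ of them. Otherwise, triangulate their convex hull using all of them as vertices. The primitive normal vector has length $\gg_M|y^\circ|$, and so each simplex has volume $\gg_M|y^\circ|$. The total volume is $O(Y^{h-1})$.
\end{proof}

\subsection{Polynomials with a large leading coefficient}

\begin{lemma}\label{values}
Let $Q$ be a positive definite real quadratic form in $h\geq3$ variables, and let $x$ run over the integer points of $[1,Y]^h$.
\begin{enumerate}
\item[(i)] For every $b\in\R^h$, the polynomial $Q(x)+b\cdot x$ takes $\gg_Q Y^2$ distinct values.
\item[(ii)] Suppose that $Q$ is integral. Let $a$ be a positive integer, let $b\in\Z^h$, and assume that $\gcd(a,b_1,\dots,b_h)=1$ and $Y\geq a^h$. Then $aQ(x)+b\cdot x$ takes $\gg_Q aY^2/\log2a$ distinct values.
\end{enumerate}
\end{lemma}

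\begin{proof}
In (i) we may apply $\psi$ and assume that $Q$ is integral, and we put $a=1$. Write $Q(x)=\frac12x\cdot Mx$ with $M$ symmetric. Let $E$ be the number of pairs $x,x'$ giving the same value. By Cauchy's inequality there are $\gg Y^{2h}/E$ values.

With $y=x-x'$ and $w=x+x'$, equality of the values reads
\begin{equation*}
\tfrac12a\,w\cdot My+b\cdot y=0.
\end{equation*}
By Lemma \ref{plane},
\begin{equation}\label{energy}
E\ll Y^h+Y^{h-1}\sum_{y}\frac1{|y^\circ|},
\end{equation}
where $y$ runs over the nonzero differences that occur. Write $y=dy^\circ$. In (i) the sum is $\ll\sum_{d\leq Y}(Y/d)^{h-1}\ll Y^{h-1}$, and the assertion follows.

In (ii) we also have $a\mid b\cdot y$. Hence $y^\circ$ lies in a sublattice of $\Z^h$ of index $a/(a,d)$ that contains $a\Z^h$. For $R\geq a$ this sublattice has $O(R^h(a,d)/a)$ points of norm at most $R$. Treating the terms with $|y^\circ|\leq a$ trivially, we find that the sum in \eqref{energy} is
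\begin{equation*}
\ll\sum_{d\leq Y}\left(\frac{(a,d)}a\Big(\frac Yd\Big)^{h-1}+a^{h-1}\right)
\ll\frac{Y^{h-1}}a\sum_{k\mid a}\frac1k+a^{h-1}Y
\ll\frac{Y^{h-1}\log2a}{a}.
\end{equation*}
Therefore $E\ll Y^{2h-2}a^{-1}\log2a$, as required.
\end{proof}

\subsection{Polynomials with incommensurable coefficients}

\begin{lemma}\label{irr}
Let $P(x)=Q(x)+b\cdot x$, where $Q$ is a positive definite real form in $h\geq3$ variables and $b\in\R^h$. Suppose that $Q(x_0)\in\Q$ and $P(x_1)\notin\Q$ for some nonzero $x_0,x_1\in\Z^h$. Then $P$ takes $\gg_P T^{3/2}/\log T$ distinct values of modulus at most $T$ on $\Z^h$.
\end{lemma}

\begin{proof}
Restricting to a sublattice of rank $3$ that contains $x_0$ and $x_1$, we may take $h=3$. Choose $\psi_1$ so that $\psi_1Q$ is positive definite and integral. Choose $\psi_2$ with $\psi_2(1)=0$ and $\psi_2(P(x_1))\neq0$. Write $\psi_jQ(x)=\frac12x\cdot M_jx$. Since $\psi_2Q(x_0)=0$, the symmetric matrix $M_2$ is either zero or not proportional to $M_1$. With $E,y,w$ as in the last proof, it suffices to show that $E\ll Y^3\log Y$.

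For any plane $\Pi$ through the origin,
\begin{equation}\label{inplane}
\sum_{\substack{y\in\Pi\\0<|y|\leq2Y}}\frac{Y^2}{|y^\circ|}
\ll Y^3\sum_{\substack{v\in\Pi\\0<|v|\leq2Y}}\frac1{|v|^2}\ll Y^3\log Y,
\end{equation}
the sums being over integer points. If $M_2=0$, then $\psi_2P$ is a nonzero linear form that vanishes at $y$. The bound then follows from Lemma \ref{plane} and \eqref{inplane}.

Let $M_2\neq0$. The difference $z$ of two vectors $w$ belonging to the same $y$ satisfies
\begin{equation}\label{two}
y\cdot M_1z=y\cdot M_2z=0.
\end{equation}
Thus $E\ll Y^3+E'$, where $E'$ counts the solutions of \eqref{two} with $0<|y|,|z|\leq2Y$. The eigenvectors of $M_1^{-1}M_2$ lie in at most three planes. By Lemma \ref{plane} and \eqref{inplane}, there are $O(Y^3\log Y)$ solutions in which $y$ or $z$ is an eigenvector. In the other solutions $y^\circ$ and $z^\circ$ determine each other up to sign. Their number is therefore
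\begin{equation*}
\ll\sum_{(y^\circ,z^\circ)}\frac{Y^2}{|y^\circ||z^\circ|}
\ll Y^2\sum_{0<|v|\leq2Y}\frac1{|v|^2}\ll Y^3.\qedhere
\end{equation*}
\end{proof}

\section{Trace Identities}

Let $\F=\R$ or $\C$, and let $G=O(n,1)$ or $SU(n,1)$ accordingly. The group $G$ acts on
\begin{equation*}
V=\F e\oplus W\oplus\F f,\qquad W=\F^{n-1}.
\end{equation*}
The invariant form $\ip{\cdot}{\cdot}$ is linear in the first variable and is the standard inner product on $W$. From now on $|x|^2=\ip xx$. The vectors $e,f$ are isotropic and orthogonal to $W$, and $\ip ef=-1$. The group $U$ of unipotent elements fixing $e$ consists of the maps
\begin{equation}\label{u}
u(x,t)v=v+\ip vxe-\ip vex-\big(\tfrac12|x|^2+it\big)\ip vee,
\end{equation}
where $x\in W$ and $t\in\R$. If $\F=\R$, then $t=0$ and we write $u(x)$. We have
\begin{equation}\label{law}
u(x,t)u(x',t')=u\big(x+x',\,t+t'+\Imp\ip{x'}x\big).
\end{equation}
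Conjugation by a suitable diagonal element replaces $u(x,t)$ by $u(rx,r^2t)$, for any given $r>0$.

For $g\in G$ put $c(g):=-\ip{ge}e$. Then $c(g^{-1})=\overline{c(g)}$, and $c(g)=0$ exactly when $g$ fixes the line $\F e$. If $c(g)\neq0$, define $p(g)\in W$ by
\begin{equation*}
ge\equiv c(g)\big(f+p(g)\big)\pmod{\F e}.
\end{equation*}

\begin{lemma}\label{trace}
If $c(g)\neq0$, then
\begin{equation*}
\tr\big(u(x,t)g\big)=\tr g+c(g)\Big\{\tfrac12|x|^2+it+\ip{p(g)}x-\ip x{p(g^{-1})}\Big\}.
\end{equation*}
\end{lemma}

\begin{proof}
The map $v\mapsto\ip{gv}ab$ has trace $\ip{gb}a$. By \eqref{u}, the left side equals $\tr g+\ip{ge}x-\ip x{g^{-1}e}+(\frac12|x|^2+it)c(g)$.
\end{proof}

Let $\gamma\in G$ satisfy $c:=c(\gamma)\neq0$, and put $p=p(\gamma)$ and $q=p(\gamma^{-1})$. For $y\in W$, the vector $y^*=y+\ip yqe$ is orthogonal to $e$ and to $\gamma^{-1}e$. Hence $\gamma y^*$ is orthogonal to $\gamma e$ and to $e$, and so
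\begin{equation}\label{m}
\gamma y^*=my+\ip{my}pe
\end{equation}
for a linear isometry $m=m(\gamma)$ of $W$.

\begin{lemma}\label{conj}
Let $g=\gamma u(y,s)\gamma^{-1}$ with $y\neq0$, and put $\omega=\frac12|y|^2+i(s+2\Imp\ip qy)$. Then
\begin{equation*}
c(g)=|c|^2\omega,\qquad p(g)=p+\frac{my}{c\,\omega},\qquad p(g^{-1})=p-\frac{my}{c\,\overline\omega}.
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{u}, $u(y,s)\gamma^{-1}e=\gamma^{-1}e+\overline c\,(y^*+\omega e)$. Hence $ge=e+\overline c\,\gamma y^*+\overline c\,\omega\,\gamma e$, which gives the first two formulas. For the third, replace $(y,s)$ by $(-y,-s)$.
\end{proof}

When $\F=\R$, these two lemmas give, for $y\neq0$,
\begin{equation}\label{pair}
\tr\big(u(x)\gamma u(y)\gamma^{-1}\big)=n+1+\tfrac14c^2|y|^2|x|^2+2c\ip{my}x,
\end{equation}
and \eqref{m} gives
\begin{equation}\label{minor}
c\ip{my}x=c\ip{\gamma y}x+\ip{\gamma e}x\ip y{\gamma^{-1}e}.
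\end{equation}

\section{General Theorems on Lattices}

We collect the published results on lattices that will be used.

\begin{theorem}[\cite{GR}, {\cite[Chapters V and XIII]{Rag}}]\label{GRthm}
A non-uniform lattice $\Gamma$ in $G$ is finitely generated and fixes no isotropic line. After conjugation, $\Gamma\cap U$ is a cocompact lattice in $U$. If $G=SU(n,1)$, then $\Ad\Gamma$ is absolutely irreducible on the Lie algebra of $G$.
\end{theorem}

\begin{theorem}[see \cite{LM}, \cite{ES}]\label{class}
A non-uniform lattice in $O(n,1)$, $n\geq4$, is arithmetic if and only if it is commensurable with a conjugate of the group of integral automorphisms of a rational quadratic form. A non-uniform arithmetic lattice in $SU(n,1)$, $n\geq2$, has a subgroup of finite index whose entries, in a suitable basis, are integers of one imaginary quadratic field.
\end{theorem}

The next theorem was deduced from work of Esnault and Groechenig \cite{EG} by Baldi and Ullmo and by Bader, Fisher, Miller, and Stover. We need it only in the complex case.

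\begin{theorem}[\cite{BU}, \cite{BFMS}]\label{integrality}
If $\Gamma$ is a lattice in $SU(n,1)$, $n\geq2$, then the eigenvalues, and hence the trace, of $\Ad\gamma$ are algebraic integers for every $\gamma\in\Gamma$.
\end{theorem}

We also record two standard facts.

\begin{lemma}\label{std}
{\rm(i)} An absolutely irreducible subgroup of $GL_D(\Q)$ with integer traces preserves a lattice in $\Q^D$.

{\rm(ii)} Let $\mathcal O$ be $\Z$ if $\F=\R$, and the ring of integers of an imaginary quadratic field if $\F=\C$. Suppose that $\Gamma\subset GL_D(\F)$ has an absolutely irreducible normal subgroup $\Gamma_0\subset GL_D(\mathcal O)$ of finite index. Then $\Tr(\Gamma)$ lies in finitely many sets $s\mathcal O$, $s\in\F^\times$.
\end{lemma}

\begin{proof}
(i) By Burnside's theorem the group contains a basis of $M_D(\Q)$. Every element has integer coordinates in the dual basis for the trace form. Denominators are thus bounded, and the translates of $\Z^D$ generate a lattice.

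(ii) Let $k$ be the field of fractions of $\mathcal O$. Each $\gamma\in\Gamma$ normalizes the $k$-span of $\Gamma_0$, which is $M_D(k)$. By the Skolem--Noether theorem, $\gamma\in sM_D(\mathcal O)$ for some $s\in\F^\times$. All traces on the coset $\gamma\Gamma_0$ then lie in $s\mathcal O$.
\end{proof}

\section{The Real Hyperbolic Case}

We now prove Theorem \ref{real}. Put $h=n-1\geq3$. After conjugation, $\Gamma$ does not fix $\R e$ and contains $u(\Lambda)$ for a lattice $\Lambda\subset W$.

\subsection{Integral groups}
A subgroup $\Gamma_0$ of finite index contains $u(k\Lambda)$ for some $k\geq1$, and it moves $\R e$ by Lemma \ref{conj}. It follows that $\Gamma_0e$ spans $V$. A nonzero $\Gamma_0$-invariant subspace of $V\otimes\C$ contains a nonzero vector fixed by the unipotent group $u(k\Lambda)$, and by \eqref{u} this vector is a multiple of $e$. Hence $\Gamma_0$ is absolutely irreducible.

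Part (i) now follows from Lemma \ref{std}(ii), the lower bound coming from \eqref{pair} and Lemma \ref{values}(i). Absolute irreducibility also shows that the invariant form is unique up to a scalar. If $\Gamma_0$ consists of integer matrices, the form is therefore proportional to a rational one. By Theorem \ref{class}, a non-uniform lattice is integral if and only if it is arithmetic. Thus Corollary \ref{equiv} will follow from Theorems \ref{real} and \ref{complex}.

\subsection{Rationality}
Rescale so that $|x_0|^2\in\Q$ for some nonzero $x_0\in\Lambda$. By Lemma \ref{conj} there is a square $\gamma_0$ in $\Gamma$ with $c_0:=c(\gamma_0)\neq0$. Conjugating by an element of the abelian group $U$, we arrange that $\gamma_0e=c_0f$.

For $\gamma\in\Gamma$ with $c=c(\gamma)\neq0$ and nonzero $y\in\Lambda$, consider
\begin{equation*}
P(x)=|x|^2+\frac{8}{c|y|^2}\ip{my}x,\qquad x\in\Lambda.
\end{equation*}
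By \eqref{pair}, $n+1+\frac14c^2|y|^2P(x)$ is a trace. If one of these polynomials takes an irrational value, Lemma \ref{irr} gives $N_\Gamma(T)\gg T^{3/2}/\log T$, and both (ii) and (iii) hold. We therefore assume that all of them take only rational values.

Separating the even and odd parts of $P$, we see that $|x|^2$ is rational on $\Lambda$ and that $c^{-1}m$ preserves $\Q\Lambda$. Since $m$ is an isometry,
\begin{equation}\label{c2}
c(\gamma)^2\in\Q\qquad\text{for every }\gamma\in\Gamma.
\end{equation}
If $c=c(\gamma)\ne0$ and $p=p(\gamma)$, then $\gamma e=c\,u(p)f$, and so for $x\in\Lambda$,
\begin{equation*}
c\big(\gamma_0^{-1}u(-x)\gamma\big)=-cc_0\ip{u(p)f}{u(x)f}=\tfrac12cc_0|x-p|^2.
\end{equation*}
By \eqref{c2}, the polynomial $|x-p|^4$ is rational on $\Lambda$. The same is then true of its cubic part $-4|x|^2\ip xp$. Hence $p\in\Q\Lambda$, and likewise $q=p(\gamma^{-1})\in\Q\Lambda$.

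The space $V_\Q=\Q e\oplus\Q\Lambda\oplus\Q f$ is spanned by $e$, $u(q)f$, and the vectors $y^*$ with $y\in\Lambda$. The map $c\gamma$ sends these to
\begin{equation*}
c^2u(p)f,\qquad e,\qquad u(p)(cmy),
\end{equation*}
all of which lie in $V_\Q$. An element fixing $\R e$ is a product of two elements that do not. Thus every element of $\Gamma$ is a rational matrix times the square root of a rational number. Consequently $\Gamma_1:=\Gamma\cap GL(V_\Q)$ contains all squares, and has finite index because $\Gamma$ is finitely generated. So $\Gamma$ is rational, and (iii) is proved.

\subsection{Polynomials with small content}
It remains to prove (ii) under the same assumption. If $\Gamma$ is not integral, then by Lemma \ref{std}(i) some $A\in\Gamma_1$ has a trace that is not an integer.

Replace $\Lambda$ by a multiple, so that $Q(x)=\frac12|x|^2$ is an integral form on $\Lambda$. We use coordinates from a basis of $\Lambda$, together with $e$ and $f$, and let $\Delta$ be the Gram determinant of $\Lambda$. The \emph{content} of a nonzero rational matrix is the positive generator of the additive group generated by its entries. Below, $j\geq1$ is an integer parameter. The constants $K_1,K_2,\dots$ exceed $1$, and they and all implied constants are independent of $j$.

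Let $\theta$ be the content of $A^j$. Since $\det A=\pm1$, the number $1/\theta$ is an integer. For some prime $\ell$, the matrix $A$ has an eigenvalue of $\ell$-adic absolute value $\rho>1$. Hence
\begin{equation}\label{theta}
\theta\leq\rho^{-j}.
\end{equation}

\begin{lemma}\label{small}
There is a $\gamma\in\Gamma_1$, whose entries have numerators and denominators at most $K_1^j$ in modulus, such that $c=c(\gamma)\neq0$ and the matrix $c\,m(\gamma)$ has content $\eta\ll\rho^{-j}$.
\end{lemma}

\begin{proof}
We take $\gamma=\gamma_0^{-1}u(-z)A^ju(z')\gamma_0$ with $z,z'\in\Lambda$ to be chosen. Then
\begin{equation*}
c=-c_0^2\theta\,\Phi(z,z'),\qquad \Phi(z,z'):=\ip{\theta^{-1}A^ju(z')f}{u(z)f}.
\end{equation*}
The polynomial $\Phi$ has integer coefficients. The vectors $u(z)f$, $z\in\Lambda$, generate a subgroup of some finite index $k$ in $\Z e\oplus\Lambda\oplus\Z f$. As $\theta^{-1}A^j$ has content $1$, the greatest common divisor of the values of $\Phi$ divides $C:=k^2\Delta$.

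Let $S$ be the finite set of primes dividing $2C$ or a denominator of an entry of one of finitely many generators of $\Gamma_1$. The elements of $\Gamma_1$ can be reduced modulo any prime outside $S$, and $c_0$ and $\theta$ are units at such primes. By the Chinese remainder theorem there is a class of pairs $(z,z')$ modulo $C\prod_{\ell\in S}\ell$ on which
\begin{equation}\label{atS}
\ord_\ell\Phi(z,z')\leq\ord_\ell C\qquad(\ell\in S).
\end{equation}
In particular $c\neq0$ on this class. Fix a bounded $z'$ accordingly.

We next choose $z$ in its class so that, for every prime $\ell\notin S$,
\begin{equation}\label{notpar}
\gamma e\text{ is not a multiple of $e$ modulo }\ell.
\end{equation}
Write $A^ju(z')f\equiv df+w\pmod{\Q e}$, with $w\in\Q\Lambda$. If \eqref{notpar} fails, this vector is a nonzero multiple of $u(z)f$ modulo $\ell$. Then $\ell\nmid d$ and $w\equiv dz\pmod\ell$. If $d=0$, any bounded $z$ in the class will do. Otherwise, choose all coordinates of $z$ except the second to be bounded, with $w_1-dz_1\neq0$. Then choose $z_2$ so that $w_2\not\equiv dz_2$ modulo each prime $\ell\notin S$, $\ell\nmid d$, that divides the numerator of $w_1-dz_1$. The Chinese remainder theorem provides such a $z_2$ of size at most exponential in $j$. This gives \eqref{notpar} and the bound for the entries of $\gamma$.

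Since $\det(cm)=\pm c^h$, we have $\ord_\ell\eta\leq\ord_\ell c$ for every prime $\ell$. Suppose that $\ell\notin S$ and $\ell\mid c$. By \eqref{notpar}, the components of $\gamma e$ and $\gamma^{-1}e$ in $W$ are both nonzero modulo $\ell$. As $\ell\nmid\Delta$, identity \eqref{minor} shows that $c\ip{my}x$ is a unit at $\ell$ for some $x,y\in\Lambda$. Hence $\ord_\ell\eta\leq0$. Together with \eqref{atS}, this proves that
\begin{equation*}
\ord_\ell\eta\leq\ord_\ell(c_0^2C\theta)
\end{equation*}
for every prime $\ell$. Thus $\eta\leq c_0^2C\theta$, and \eqref{theta} completes the proof.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{real}]
Take $\gamma$ from Lemma \ref{small}, and put $B=cm/\eta$. This is a nonsingular integer matrix of content $1$, and by \eqref{minor} its entries are at most exponential in $j$. Choose a nonzero $y\in\Lambda$ with $|y|\ll|\det B|$ such that $By\not\equiv0$ modulo each prime dividing $\det B$. We may take $y$ primitive, and then $By$ is primitive.

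By \eqref{pair}, the numbers
\begin{equation*}
n+1+\tfrac12c^2|y|^2Q(x)+2\eta\ip{By}x=n+1+\kappa\big(aQ(x)+b\cdot x\big),\qquad x\in\Lambda,
\end{equation*}
are traces. Here $\kappa>0$ is chosen so that $a,b_1,\dots,b_h$ are integers without a common factor. Because $By$ is primitive, $\kappa\leq2\Delta\eta\ll\rho^{-j}$. Moreover $a$, $|b_i|$, $\kappa$, and $1/\kappa$ are at most $K_2^j$.

Let $T\geq K_3^j$ with $K_3$ large enough, and let $Y$ be a small fixed multiple of $(T/\kappa a)^{1/2}$. Then $Y\geq K_2^{hj}$, and the traces above with $x\in[1,Y]^h$ have modulus at most $T$. By Lemma \ref{values}(ii),
\begin{equation*}
N_\Gamma(T)\gg\frac{aY^2}{\log2a}\gg\frac{T}{\kappa j}\gg\frac{\rho^jT}{j}.
\end{equation*}
Taking $j=[\log T/\log K_3]$, we obtain (ii) for any $\delta<\log\rho/\log K_3$.
\end{proof}

\section{The Complex Hyperbolic Case}\label{cx}

The first assertion of Theorem \ref{complex} follows from Theorem \ref{class} and Lemma \ref{std}(ii), since lattices act irreducibly on $V$ by the Borel density theorem. Let $\Gamma$ now be a non-arithmetic non-uniform lattice in $SU(n,1)$.

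\subsection{Irrational elements}
By Theorem \ref{GRthm}, we may suppose that $\Gamma\cap U$ is a lattice in $U$. It meets the center of $U$ in a lattice and projects onto a lattice of $W$ \cite[Chapter II]{Rag}. Rescale so that the first is generated by $u(0,1)$. Choose elements $u(x_j,t_j)\in\Gamma$ such that the $x_j$ form a basis of the second. Taking commutators in \eqref{law}, we see that $2\Imp\ip{x_j}{x_k}\in\Z$.

Conjugation by $u(a,0)$ adds $2\Imp\ip{x_j}a$ to $t_j$, so we can make every $t_j$ zero. If $\Lambda$ is generated by the vectors $2x_j$, then
\begin{equation*}
u(x,t)\in\Gamma\qquad(x\in\Lambda,\ t\in\Z),
\end{equation*}
and the nondegenerate form $\Imp\ip{\cdot}{\cdot}$ is rational on $\Lambda$.

\begin{lemma}\label{cirr}
There is a $\gamma\in\Gamma$ with $|c(\gamma)|^2\notin\Q$.
\end{lemma}

\begin{proof}
The map $Z=u(0,1)-1$ lies in the Lie algebra $\mathfrak g$ of $G$, and
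\begin{equation*}
\tr(Z\gamma Z\gamma^{-1})=-|c(\gamma)|^2.
\end{equation*}
Suppose that all these numbers are rational. The $\Gamma$-conjugates of $Z$ span $\mathfrak g$, and their products under the nondegenerate trace form are rational. Hence $\Ad\Gamma$ consists of rational matrices in a basis chosen among these conjugates. By Theorem \ref{integrality} and Lemma \ref{std}(i), it preserves a lattice. Thus $\Ad\Gamma$ lies in the group of integer points of its Zariski closure, which is defined over $\Q$. Being a lattice, it has finite index there. So $\Gamma$ is arithmetic, contrary to assumption.
\end{proof}

For $g\in\Gamma$ with $c(g)\neq0$, write Lemma \ref{trace} in the form
\begin{equation}\label{ab}
\tr\big(u(x,t)g\big)=\tr g+c(g)\big\{\alpha_g(x)+i\big(t+\beta_g(x)\big)\big\},
\end{equation}
where
\begin{align*}
\alpha_g(x)&=\tfrac12|x|^2+\Realp\ip{p(g)-p(g^{-1})}x,\\
\beta_g(x)&=\Imp\ip{p(g)+p(g^{-1})}x.
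\end{align*}
Call $g$ \emph{irrational} if $p(g)+p(g^{-1})\notin\Q\Lambda$ or, equivalently, if $\beta_g$ takes an irrational value on $\Lambda$. In that case choose a $\Q$-linear $\psi$ with $\psi(1)=0$ and $\lambda_g:=\psi\beta_g\neq0$. For $x\in\Lambda$ and $t\in\Z$, the trace \eqref{ab} then determines both $\alpha_g(x)$ and the value $\lambda_g(x)$ of a nonzero rational linear form.

Fix $\gamma$ as in Lemma \ref{cirr}, with $c,p,q,m$ as in Lemma \ref{conj}. Put $g(y,s)=\gamma u(y,s)\gamma^{-1}$.

\begin{lemma}\label{many}
There is a proper $\Q$-subspace $W_0$ of $\Q\Lambda$ such that, for each $y\in\Lambda\setminus W_0$, the element $g(y,s)$ is irrational for all but at most four integers $s$.
\end{lemma}

\begin{proof}
Let $W_0=\{y\in\Q\Lambda:ic^{-1}my\in\Q\Lambda\}$. The map $ic^{-1}m$ multiplies $\Imp\ip{\cdot}{\cdot}$ by the irrational number $|c|^{-2}$, and so $W_0$ is proper. For $g=g(y,s)$ with $y\neq0$, Lemma \ref{conj} gives
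\begin{equation*}
p(g)+p(g^{-1})=2p-\frac{2\Imp\omega}{|\omega|^2}\,ic^{-1}my
=2p-\frac2s\,ic^{-1}my+O(s^{-2})
\end{equation*}
as $s\to\infty$. Each coordinate $R(s)$ of this vector in a basis of $\Lambda$ is a quotient of polynomials of degree at most $2$. If $R$ takes rational values at five integers, it coincides with its image under every automorphism of $\C$. Its expansion at infinity then has rational coefficients. If this holds for every coordinate, then $y\in W_0$.
\end{proof}

\subsection{The case $n\geq3$}
Fix one irrational $g$, and a vector $x_1\in\Lambda$ with $\lambda_g(x_1)\neq0$. The kernel of $\lambda_g$ in $\Lambda$ has rank $2n-3\geq3$. Put $x=jx_1+x'$, where $1\leq j\leq Y$ and $x'$ is a vector of the kernel with coordinates in $[1,Y]$. The trace \eqref{ab} determines $j$. For each $j$, Lemma \ref{values}(i) gives $\gg Y^2$ values of $\alpha_g(x)$, uniformly in $j$. For each of these, the integers $1\leq t\leq Y^2$ give different traces. We obtain $\gg Y^5$ traces of modulus $O(Y^2)$, and so $N_\Gamma(T)\gg T^{5/2}$.

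\subsection{The case $n=2$}\label{n2}
Now $\Lambda$ has rank $2$. We first find many irrational $g$ for which the numbers $c(g)$ lie on different real lines through the origin.

Choose $\psi$ so that $Q(y)=\psi(|y|^2)$ is a primitive positive definite integral form on $\Lambda$. The primes represented by $Q$ have positive Dirichlet density \cite[Theorem 9.12]{Cox}. For each such prime $\ell\leq T^{1/10}$, choose $y_\ell\in\Lambda$ with $Q(y_\ell)=\ell$. These vectors are primitive, so at most one of them lies in $W_0$, and we discard it. For $1\leq s\leq\ell$ and $g=g(y_\ell,s)$, Lemma \ref{conj} gives $|c(g)|\asymp\ell$ and $p(g^{\pm1})=O(1)$. The line $\R c(g)$ has slope
\begin{equation}\label{slope}
\frac{2(s+2\Imp\ip q{y_\ell})}{|y_\ell|^2}.
\end{equation}

Let $\ell'<\ell$. We claim that at most one $s\in[1,\ell]$ gives a slope \eqref{slope} that also arises from $\ell'$. If $s_1\neq s_2$ both did, then $r=|y_{\ell'}|^2/|y_\ell|^2$ would satisfy $r(s_1-s_2)\in\Z$. Thus $r$ would be rational, and applying $\psi$ would give $r=\ell'/\ell$. But then $\ell\mid s_1-s_2$, which is impossible.

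By Lemma \ref{many}, at least $\ell-\pi(\ell)-4$ values of $s$ therefore give an irrational element with a slope not arising from a smaller prime. Let $\mathcal G$ be the set of all these elements. The lines $\R c(g)$, $g\in\mathcal G$, are distinct, and
\begin{equation}\label{mass}
\#\mathcal G\leq T^{1/5},\qquad\sum_{g\in\mathcal G}\frac1{|c(g)|^2}\gg\log\log T.
\end{equation}

For $g\in\mathcal G$, let $I_g$ be the set of traces \eqref{ab} with
\begin{equation}\label{box}
x\in\Lambda,\quad t\in\Z,\qquad |x|^2\leq T/|c(g)|,\quad |t|\leq T/|c(g)|.
\end{equation}
These traces are $O(T)$, uniformly in $g$. A given trace confines $x$ to a circle, through $\alpha_g$, and to a line, through $\lambda_g$. Hence it comes from at most two pairs $(x,t)$, and
\begin{equation}\label{Ig}
\#I_g\gg T^2/|c(g)|^2.
\end{equation}

\begin{lemma}\label{overlap}
Let $g\in\mathcal G$. For all $g'\in\mathcal G\setminus\{g\}$, with at most one exception, $\#(I_g\cap I_{g'})\ll T^{3/2}$. The implied constant is independent of $g$ and $g'$.
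\end{lemma}

\begin{proof}
There is at most one real $r$ for which $r\alpha_g-\beta_g$ is rational on $\Lambda$. Indeed, suppose that $r\neq r'$ both have this property. Then $(r-r')\alpha_g$ is rational, and comparison of quadratic parts shows that $r/(r-r')\in\Q$. Hence $r\alpha_g$ is rational, and so is $\beta_g$, a contradiction.

Write $c(g)/c(g')=\xi+i\zeta$, where $\zeta\neq0$. The number $\xi/\zeta$ determines the line $\R c(g')$. So for all but at most one $g'$, the polynomial $P=(\xi/\zeta)\alpha_g-\beta_g$ has an irrational coefficient. Choose $\psi'$ with $\psi'(1)=0$ and $\psi'P\neq0$. Since $P(0)=0$, the polynomial $\psi'P$ is not constant.

Both $g$ and $g'$ have trace $3$. Suppose that $\tr(u(x,t)g)=\tr(u(x',t')g')$. Divide the resulting equation from \eqref{ab} by $c(g')$, and take real parts. This gives
\begin{equation*}
t=P(x)-\alpha_{g'}(x')/\zeta.
\end{equation*}
There are $O(T)$ choices of $x'$. Each determines $\psi'P(x)$, since $t$ is an integer. This leaves $O(T^{1/2})$ choices of $x$ in the range \eqref{box}, and then $t$ is determined.
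\end{proof}

Remove from each $I_g$ its intersections with all the non-exceptional $I_{g'}$. A number then belongs to at most two of the remaining sets. By \eqref{mass} and \eqref{Ig},
\begin{equation}\label{union}
\#\bigcup_{g\in\mathcal G}I_g\geq\frac12\sum_{g\in\mathcal G}\#I_g-O\big(T^{2/5}\,T^{3/2}\big)\gg T^2\log\log T.
\end{equation}
The proof of Theorem \ref{complex} is complete.

\section{Application: Lengths of Closed Geodesics}

\begin{proof}[Proof of Theorem \ref{lengths}]
Let $\Gamma$ be the inverse image in $SU(2,1)$ of the fundamental group of $M$. An element of trace $\tau$ has characteristic polynomial
\begin{equation}\label{charpoly}
z^3-\tau z^2+\overline\tau z-1.
\end{equation}
A loxodromic element has eigenvalues $\mu_1=\mu$, $\mu_2=\overline\mu/\mu$, and $\mu_3=1/\overline\mu$, with $|\mu|>1$. Its closed geodesic has length $\log|\mu|$, and $|\mu|-2\leq|\tau|\leq|\mu|+2$. Every element with $|\tau|>3$ is loxodromic. As the trace determines the length, the upper bound follows from Theorem \ref{complex}.

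Suppose that $M$ is not arithmetic. The quotients $\mu_i/\mu_j$ of the eigenvalues of any element are eigenvalues of its adjoint, and $\mu_1^3=(\mu_1/\mu_2)(\mu_1/\mu_3)$. By Theorem \ref{integrality}, all eigenvalues of elements of $\Gamma$ are therefore algebraic units. Since $\Gamma$ is finitely generated, its traces generate a number field $k$.

We first show that \eqref{charpoly} is irreducible over $k$ for all but $O(T^{3/2})$ elements $\tau$ of each set $I_g$ in Section \ref{n2}. The numbers $\tau=\tr(u(x,t)g(y,s))$ and $\overline\tau$ are fixed polynomials in the integer coordinates of $x,t,y,s$. Their values, and hence their coefficients, lie in $k$. So all their Galois conjugates are $T^{O(1)}$. By Dirichlet's unit theorem there are only $(\log T)^{O(1)}$ possibilities for a root $z\in k$ of \eqref{charpoly}.

For fixed $z$, $g$, and $x$, the expression \eqref{charpoly} is linear in $t$, and the coefficient of $t$ is $-iz\big(c(g)z+\overline{c(g)}\big)$. If this is not zero, at most one $t$ makes $z$ a root. These cases account for $T(\log T)^{O(1)}$ pairs $(x,t)$. If $z=-\overline{c(g)}/c(g)$, then \eqref{charpoly} equals
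\begin{equation*}
(z-1)^3+2\overline{c(g)}\,z\,\alpha_g(x).
\end{equation*}
This vanishes for $O(T^{1/2})$ vectors $x$, and so for $O(T^{3/2})$ pairs $(x,t)$.

By \eqref{mass} and \eqref{union}, there remain $\gg T^2\log\log T$ traces with $3<|\tau|\ll T$ for which \eqref{charpoly} is irreducible. For these, the Galois group over $k$ contains a cyclic permutation of the roots. Hence $\mu_2/\mu_1$ is one of the at most six conjugates over $k$ of $\mu_1/\mu_3=|\mu|^2$. The length thus leaves at most six possibilities for $\mu_1^3$, and at most eighteen for $\tau$. Taking $T$ to be a small fixed multiple of $e^L$, we complete the proof.
\end{proof}

Our proofs depend on parabolic elements, and they say nothing about cocompact lattices. We have also not proved an analogue of Theorem \ref{lengths} in $O(n,1)$, $n\geq4$, or in $SU(n,1)$, $n\geq3$. There the trace no longer determines the length, and all the coefficients of the characteristic polynomial would have to be counted together.

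\end{document}
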